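\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb C}

\title{Two-Barrier Absorption Probabilities for Quantum Walks\\
with Arbitrary Resting States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact two-barrier absorption probabilities of every coined
quantum walk on a line with one left-moving state, one right-moving state,
and any finite number of resting states. The coin and the initial state are
arbitrary. For a walker that starts facing right, the answer is a weighted
average of expressions of the form that Bach and Borisov found for the
Hadamard walk, less an explicit trapping term. We also solve the problem for
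periodic coins, and for the Grover walk between two walls in every dimension.
\end{abstract}

\section{Introduction}

Take a quantum walk on $\{0,\ldots,n\}$ whose two end sites absorb. Its coin
is any unitary matrix $C$ on a finite-dimensional space $\mathcal K$ that
contains two orthonormal states $R$ and $L$. One step applies $C$ at each
site, moves the $R$ component to the right and the $L$ component to the left,
and leaves all other components at rest. For the initial state
$|j,R\rangle$, write $p_j^{(n)}$ for the probability of absorption at 0, and
$\tau_j^{(n)}$ for the probability that the walker is never absorbed.

To state our formula, let $P$ be the projection onto
$\CC^2=\mathrm{span}\{R,L\}$, let $Q=1-P$, and in the basis $R,L$ put
\begin{equation}\label{eqn:S}
S(z)=zPC(1-zQC)^{-1}\big|_{\CC^2}
=\begin{pmatrix}a&c\\ b&d\end{pmatrix},
\qquad \Delta(z)=\det S(z).
\end{equation}
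Call the solutions $\zeta$ of $\Delta(\zeta)=1$ the \emph{nodes}. There are
at most $\dim\mathcal K$ of them, they lie on the unit circle, and the
\emph{weights} $w_\zeta=1/|\Delta'(\zeta)|$ add up to 1. For $0\le s\le1$,
put $A=1+s$, $B=1-s$, and (with $0^0=1$)
$$
\Phi_j^{(n)}(s)=\frac s2\,
\frac{(A^{n-j}-B^{n-j})(A^{j-1}+B^{j-1})}{A^{n-1}+B^{n-1}}.
$$
We show that for every coin, and for $1\le j<n$,
\begin{equation}\label{eqn:main}
p_j^{(n)}=\sum_\zeta w_\zeta\,\Phi_j^{(n)}(s_\zeta)-\frac12\tau_j^{(n)},
\qquad s_\zeta=|b(\zeta)|.
\end{equation}
The numbers $w_\zeta$ and $s_\zeta$ depend on the coin alone. The last term
is given in closed form by (\ref{eqn:tauR}). It vanishes when $a$ has no zero
on the unit circle, and it always vanishes for $j=1$. Thus
\begin{equation}\label{eqn:j1}
p_1^{(n)}=\sum_\zeta w_\zeta s_\zeta\,
\frac{1-\rho_\zeta^{\,n-1}}{1+\rho_\zeta^{\,n-1}},
\qquad \rho_\zeta=\frac{1-s_\zeta}{1+s_\zeta}.
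\end{equation}
Theorem \ref{thm:main} gives the corresponding formula for every initial
state, including superpositions of different sites.

For the Hadamard coin the nodes are $\pm i$, both have $s_\zeta=1/\sqrt2$,
and (\ref{eqn:main}) is the formula of Bach and Borisov \cite{BB}. That
formula proved a linear fractional recurrence for $p_1^{(n)}$ conjectured by
Watrous \cite{ABNVW}; integral representations had been studied in
\cite{ABNVW,BCGJW,KNSS}. Wang et al.\ \cite{Wang} found a similar recurrence
for the three-state Grover coin. The closest earlier work is that of
Kuklinski and Kon \cite{KK}, who extended the results of \cite{BB} to every
$2\times2$ coin and to the three-state Grover coin, and gave a partial
calculation for Grover walks in higher dimensions. More recently, Ammara et
al.\ \cite{APSP} obtained the large-$n$ limits for $2\times2$ coins and
general coin states. We know of no earlier closed form even for a general
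$3\times3$ coin.

Formula (\ref{eqn:main}) shows which features of the Hadamard walk are
general. For every coin, $p_1^{(n)}$ is nondecreasing and concave in $n$, and
converges exponentially fast to $\sum w_\zeta s_\zeta$. Far from both
barriers, $p_j^{(n)}+\tau_j^{(n)}/2$ tends to exactly half of this limit.
Watrous's recurrence is special: we prove that a recurrence of its type holds
if and only if $s_\zeta$ takes at most one value in $(0,1)$.

Because the resting states are arbitrary, the method reaches two further
problems. Section \ref{sec:periodic} treats two-state walks whose coins have
any period, on lattices of any length. Section \ref{sec:walls} treats walks
on $\mathbb Z^\ell$ between two parallel walls. For the Grover coin it
solves the two-wall problem of \cite{KK} in every dimension, by an
integral with an elementary integrand. In the plane the result is
\begin{equation}\label{eqn:plane}
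p_1^{(n)}=\frac2\pi\int_0^{\pi/3}
\tanh\bigl((n-1)\operatorname{arcosh}(2\cos t)\bigr)\,dt
=\frac23-\frac{\pi+o(1)}{12\sqrt3\,n^2}.
\end{equation}
(As we recall, the limit $2/3$ was suggested on numerical grounds by
Kuklinski and Kon.)

\section{Generating Functions and Nodes.}
\label{sec:gf}

As in \cite{ABNVW,BB}, we express probabilities as mean squares of generating
functions. The matrix $S(z)$ is the scattering matrix of one site, in the
sense of Feldman and Hillery \cite{FH}. Inner products are linear in the
second argument. We call a rational function \emph{regular} if it has no pole
in $|z|\le1$.

An eigenvector of $C$ in the range of $Q$ never moves. The span of all such
vectors reduces both $C$ and $Q$. We discard it, since a component of the
initial state in this span only adds its squared norm to the probability of
never being absorbed. Afterwards $QC$ has no eigenvalue of modulus 1, because
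$\|QC\psi\|=\|\psi\|$ implies $QC\psi=C\psi$. Hence
$$
G(z)=(1-zQC)^{-1},\qquad E(z)=zPC\,G(z)
$$
are regular. The restriction of $E$ to $\CC^2$ is $S$.

\begin{lemma}\label{lem:site}
On $|z|=1$ we have $E^*E=G+G^*-1$, and
\begin{equation}\label{eqn:ES}
\langle E\psi,S\chi\rangle=\langle\psi,G\chi\rangle
\qquad(\psi\in\mathcal K,\ \chi\in\CC^2).
\end{equation}
In particular, $S$ is unitary on the circle, and the row vector $(E\psi)^*S$
agrees there with a regular function.
\end{lemma}

\begin{proof}
We have $zCG=E+(G-1)$, and the two terms have their ranges in those of $P$
and $Q$. So $G^*G=E^*E+(G-1)^*(G-1)$, which is the first identity. Since
$PG=P$, we have $G^*\chi=\chi$, and (\ref{eqn:ES}) follows. If $\psi\in\CC^2$
as well, its right side is $\langle\psi,\chi\rangle$.
\end{proof}

On the circle, therefore,
\begin{equation}\label{eqn:adj}
\Delta S^*=\adj S=\begin{pmatrix}d&-c\\-b&a\end{pmatrix}.
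\end{equation}
The function $\Delta$ is regular, has modulus 1 on the circle, and vanishes
at 0. It is thus a nonconstant finite Blaschke product, so $|\Delta|\ne1$ off
the circle and $z\Delta'/\Delta>0$ on it. Hence the nodes are simple zeroes
of $1-\Delta$, all on the circle. As $\Delta(\infty)=\infty$, partial
fractions give
\begin{equation}\label{eqn:clark}
\frac1{1-\Delta(z)}=\sum_\zeta\frac{w_\zeta}{1-\bar\zeta z},
\end{equation}
and $z=0$ gives $\sum w_\zeta=1$. These weights form the classical Clark
measure of $\Delta$ \cite{Clark}. Taking a Schur complement shows that
$\Delta=\pm\det(zC-Q)/\det(1-zQC)$, so there are at most $\dim\mathcal K$
nodes.

We now assemble the $N=n-1$ interior sites. Matrices such as $C$, $E$ and $S$
act site by site. Let $T$ send $|j,R\rangle$ to $|j+1,R\rangle$ and
$|j,L\rangle$ to $|j-1,L\rangle$, except that it annihilates $|N,R\rangle$
and $|1,L\rangle$. Then $\Pi=1-T^*T$ projects onto these two states, and one
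step of the absorbing walk is $U=(Q+TP)C$.

Fix a unit initial state $\Psi$. Let $p$, $q$ and $\tau$ be the probabilities
of absorption at 0, of absorption at $n$, and of no absorption. Put
$$
\varphi(z)=\sum_{t\ge0}z^{t+1}PC\,U^t\Psi,\qquad e(z)=E(z)\Psi .
$$
The series $\hat\Psi=\sum z^tU^t\Psi$ satisfies
$\hat\Psi=\Psi+zQC\hat\Psi+T\varphi$. Thus $\hat\Psi=G(\Psi+T\varphi)$, and
applying $zPC$ gives
\begin{equation}\label{eqn:M}
M\varphi=e,\qquad\hbox{where } M(z)=1-S(z)T.
\end{equation}
Write the components at site $j$ as $\varphi_j=(u_j,v_{j-1})$ and
$e_j=(x_j,y_j)$, and put $u_0=v_N=0$. Then $(T\varphi)_j=(u_{j-1},v_j)$, and
(\ref{eqn:M}) reads
\begin{equation}\label{eqn:uv}
u_j=x_j+au_{j-1}+cv_j,\qquad v_{j-1}=y_j+bu_{j-1}+dv_j .
\end{equation}
The Taylor coefficients of $v_0$ and $u_N$ are the absorbed amplitudes. So,
with $dm$ the normalized arc length on $|z|=1$,
\begin{equation}\label{eqn:parseval}
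p=\int|v_0|^2\,dm,\qquad q=\int|u_N|^2\,dm .
\end{equation}

Call a point $\xi$ of the circle a \emph{trap} if $a=d=0$ and $bc=1$ there.
At a trap $\Delta=-1$, so there are finitely many traps, and none is a node.

\begin{lemma}\label{lem:kernel}
Let $|\xi|=1$. If $\xi$ is not a trap, then $M(\xi)$ is invertible. If it is
a trap, the kernel of $M(\xi)$ is spanned by the vectors
$|k,R\rangle+b|k+1,L\rangle$, $1\le k<N$.
\end{lemma}

\begin{proof}
If $\varphi_0=ST\varphi_0$, then $\|T\varphi_0\|=\|\varphi_0\|$. So its
components satisfy $v_0=u_N=0$, as well as (\ref{eqn:uv}) with $x_j=y_j=0$.
If $d\ne0$, induction from $u_0=v_0=0$ shows that all of them vanish. If
$d=0$, then $a=0$, and the equations reduce to $u_k=cv_k$ and $v_k=bu_k$ for
$1\le k<N$.
\end{proof}

Since $U$ is a contraction of a finite-dimensional space, it is the
orthogonal sum of a unitary map and a map of spectral radius less than 1.
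Hence $\tau$ is the squared norm of the component of $\Psi$ in the unitary
part. Also, any pole of $\varphi$ in $|z|\le1$ is simple and lies on the
circle. By (\ref{eqn:M}) its residue is in the kernel of $M$, so the pole is
a trap. Lemma \ref{lem:kernel} then shows that $v_0$ and $u_N$ are regular.

\section{Some Algebraic Results.}

This section contains three calculations that need no integration. The first
is the identity on which the paper rests. Let $\sigma$ act as $+1$ on the $L$
states and as $-1$ on the $R$ states.

\begin{lemma}\label{lem:key}
Let $|z|=1$ and $\Delta(z)\ne1$, and put $Z=(ST-\Delta)\sigma/(1-\Delta)$.
Then
$$
M^*Z+Z^*M=\Pi\sigma .
$$
\end{lemma}

\begin{proof}
Put $W=ST$. Since $W^*W=1-\Pi$, we have
$$
M^*(W-\Delta)=H+\Pi,\qquad\hbox{where } H=W+\Delta W^*-1-\Delta .
$$
Let $J$ be the truncated right shift on $\CC^N$, so that
$T=\mathrm{diag}(J,J^*)$. By (\ref{eqn:adj}),
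$$
W=\begin{pmatrix}aJ&cJ^*\\ bJ&dJ^*\end{pmatrix},\qquad
\Delta W^*=\begin{pmatrix}dJ^*&-cJ^*\\-bJ&aJ\end{pmatrix}.
$$
The off-diagonal blocks cancel in the sum, so $H$ commutes with $\sigma$.
Moreover $\Delta H^*=H$, so $H/(1-\Delta)$ is skew-Hermitian, and hence so is
$H\sigma/(1-\Delta)$. What remains of $M^*Z$ is $\Pi\sigma/(1-\Delta)$. Here
$\Pi\sigma$ is Hermitian, and $2\re\,(1-\Delta)^{-1}=1$.
\end{proof}

Next we solve (\ref{eqn:M}) at a node. There $d=\bar a$ and $c=-\bar b$. With
$s=|b|$ and $A,B=1\pm s$, put
$$
D_k=\frac{A^k+B^k}2,\qquad r_k=\frac{A^k-B^k}{A-B}
\qquad(r_k=k\hbox{ if }s=0).
$$
Then $D_k\ge1$, and direct substitution gives
\begin{equation}\label{eqn:rD}
\begin{gathered}
r_{k+1}=r_k+D_k,\qquad D_{k+1}=D_k+s^2r_k,\\
D_{k+m+1}=D_{k+1}D_{m+1}+s^2(1-s^2)r_kr_m .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:node}
At a node, let $e$ equal $(x,y)$ at site $j$ and vanish elsewhere. Put
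$k=n-j-1$ and $m=j-1$. Then $\langle e,M\sigma M^{-1}e\rangle$ equals
\begin{equation}\label{eqn:bias}
|y|^2-|x|^2+\frac{2s^2}{D_{n-1}}
\Bigl(r_kD_{m+1}|x|^2-r_mD_{k+1}|y|^2+2r_kr_m\re(ac\,\bar xy)\Bigr).
\end{equation}
For $(x,y)=(a,b)$ this is $2\Phi_j^{(n)}(s)-1$.
\end{lemma}

\begin{proof}
Let $\varphi=M^{-1}e$. If $e_i=0$ and $v_i=\beta u_i$, with $c\beta\ne1$,
then (\ref{eqn:uv}) gives
\begin{equation}\label{eqn:mobius}
v_{i-1}=\frac{b+\Delta\beta}{1-c\beta}\,u_{i-1}.
\end{equation}
Here $\Delta=1$ and $bc=-s^2$. Starting from $v_N=0$ and using
(\ref{eqn:rD}), we get $v_j=b(r_k/D_k)u_j$. Starting from $u_0=0$, we get in
the same way $u_{j-1}=c(r_m/D_m)v_{j-1}$. The equations at site $j$ become
$$
D_{k+1}\frac{u_j}{D_k}-ac\,r_m\frac{v_{j-1}}{D_m}=x,\qquad
-bd\,r_k\frac{u_j}{D_k}+D_{m+1}\frac{v_{j-1}}{D_m}=y .
$$
In the unknowns $u_j/D_k$ and $v_{j-1}/D_m$ the determinant is $D_N$, by
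(\ref{eqn:rD}). Therefore
$$
v_j=\frac{br_k(D_{m+1}x+ac\,r_my)}{D_N},\qquad
u_{j-1}=\frac{cr_m(D_{k+1}y+bd\,r_kx)}{D_N}.
$$
By (\ref{eqn:uv}), the component of $M\sigma\varphi$ at site $j$ is
$(-x-2cv_j,\ y+2bu_{j-1})$. Its inner product with $(x,y)$ is
(\ref{eqn:bias}), because $\overline{ac}=-bd$.

For $(x,y)=(a,b)$ we have $|x|^2=1-s^2$, $|y|^2=s^2$ and
$ac\,\bar xy=-s^2(1-s^2)$. By (\ref{eqn:rD}), the large bracket is then
$r_{k+1}D_m-D_N$. So (\ref{eqn:bias}) equals $2s^2r_{k+1}D_m/D_N-1$, which is
$2\Phi_j^{(n)}(s)-1$.
\end{proof}

The third calculation gives $\tau$. (For Grover walks on graphs, survival
probabilities are described through eigenspaces in \cite{KSS}.) At a trap
$\xi$ put $g_R=G(\xi)R$, $g_L=b(\xi)G(\xi)L$ and
$h=\langle g_R,g_L\rangle$, and define
$$
\delta_{-1}=0,\qquad\delta_0=1,\qquad
\delta_k=(\|g_R\|^2+\|g_L\|^2)\,\delta_{k-1}-|h|^2\delta_{k-2}.
$$

\begin{theorem}\label{thm:tau}
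We have $\tau=\sum_\xi\tau_\xi$, summed over the traps, where $\tau_\xi$ is
the squared norm of the projection of $\Psi$ onto the span of
$$
\chi_k=|k,g_L\rangle+|k+1,g_R\rangle,\qquad1\le k\le n-2.
$$
If $\Psi=|j,\psi\rangle$, $\lambda=\langle g_R,\psi\rangle$ and
$\mu=\langle g_L,\psi\rangle$, then
$$
\tau_\xi=\frac{\delta_{j-2}\delta_{n-j-1}|\lambda|^2
+\delta_{j-1}\delta_{n-j-2}|\mu|^2
-2\delta_{j-2}\delta_{n-j-2}\re(h\bar\lambda\mu)}{\delta_{n-2}} .
$$
\end{theorem}

\begin{proof}
Let $|\xi|=1$. The equation $\xi U\chi=\chi$ says that
$\chi=G(\xi)T\varphi_0$ with $\varphi_0=\xi PC\chi$. Equivalently,
$\chi=G(\xi)T\varphi_0$ for some $\varphi_0$ in the kernel of $M(\xi)$. By
Lemma \ref{lem:kernel}, the eigenspaces of the unitary part of $U$ are
therefore the stated spans. They are mutually orthogonal, which proves the
first claim.

The $\chi_k$ are independent, since the $P\chi_k$ are. Their Gram matrix
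$\Gamma$ is tridiagonal, with $\|g_R\|^2+\|g_L\|^2$ on the diagonal and $h$
above it, and its leading minors are the $\delta_k$. By Cramer's rule,
$$
(\Gamma^{-1})_{kk}=\frac{\delta_{k-1}\delta_{n-2-k}}{\delta_{n-2}},\qquad
(\Gamma^{-1})_{k,k+1}=-\frac{h\,\delta_{k-1}\delta_{n-3-k}}{\delta_{n-2}} .
$$
Now $\tau_\xi=o^*\Gamma^{-1}o$, where $o_k=\langle\chi_k,\Psi\rangle$. The
only entries of $o$ that can be nonzero are $o_{j-1}=\lambda$ and $o_j=\mu$.
When one of these indices is out of range, $\delta_{-1}=0$ removes the
corresponding terms.
\end{proof}

For $\psi=R$ we have $\lambda=1$ and $\mu=0$, because $PG=P$. Hence
\begin{equation}\label{eqn:tauR}
\tau_j^{(n)}=\sum_\xi\frac{\delta_{j-2}\,\delta_{n-j-1}}{\delta_{n-2}} .
\end{equation}

\section{Proof of the General Formula.}

The integrands in (\ref{eqn:parseval}) have more and more poles as $n$ grows.
The idea of exchanging these for a pole that does not depend on $n$ is due to
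Bach and Borisov, whose point $t=-1/2$ corresponds to our nodes $\pm i$. They
make the exchange with a polynomial divisibility lemma. We make it with Lemma
\ref{lem:key}, followed by an evaluation at the nodes.

\begin{lemma}\label{lem:quad}
Let $\Delta$ be a finite Blaschke product with $\Delta(0)=0$, and define its
nodes and weights as above. Let $F$ be regular, with $F(0)=0$, and suppose
that $\re(F/(1-\Delta))$ is bounded on the circle minus the nodes. Then
$$
\int2\re\frac F{1-\Delta}\,dm=-\sum_\zeta w_\zeta F(\zeta).
$$
\end{lemma}

\begin{proof}
By (\ref{eqn:clark}),
$$
\frac F{1-\Delta}=F_0+\sum_\zeta\frac{w_\zeta F(\zeta)}{1-\bar\zeta z},
$$
where $F_0$ is regular and $F_0(0)=-\sum w_\zeta F(\zeta)$. On the circle,
$1/(1-\bar\zeta z)$ has real part $1/2$, and its imaginary part is unbounded
near $\zeta$. The hypothesis therefore forces each $F(\zeta)$ to be real. The
integral is then $2F_0(0)+\sum w_\zeta F(\zeta)$.
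\end{proof}

\begin{theorem}\label{thm:main}
For every coin, every $n\ge2$ and every unit initial state $\Psi$,
\begin{equation}\label{eqn:general}
p=\frac{1-\tau}2+\frac12\sum_\zeta w_\zeta
\bigl\langle e(\zeta),\,M(\zeta)\,\sigma\,M(\zeta)^{-1}e(\zeta)\bigr\rangle ,
\end{equation}
where $\tau$ is given by Theorem \ref{thm:tau}. If $\Psi=|j,\psi\rangle$, the
inner product is (\ref{eqn:bias}) with $(x,y)=E(\zeta)\psi$. In particular,
(\ref{eqn:main}) holds.
\end{theorem}

\begin{proof}
On the circle, put
$$
F=\langle e,(ST-\Delta)\sigma\varphi\rangle=(e^*S)\,(T-\adj S)\,\sigma\varphi .
$$
By Lemma \ref{lem:site}, $e^*S$ extends to a regular function. So $F$ extends
to a rational function with $F(0)=0$, whose only possible poles in $|z|\le1$
are simple poles at the traps.

These poles do not occur. At a trap, $\Delta=-1$, and $ST$ anticommutes with
$\sigma$ because $a=d=0$. The residue $\varphi_0$ of $\varphi$ therefore
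satisfies $(ST-\Delta)\sigma\varphi_0=\sigma M\varphi_0=0$. Thus $F$ is
regular.

Since $e=M\varphi$, Lemma \ref{lem:key} gives
$$
2\re\frac F{1-\Delta}=2\re\langle M\varphi,Z\varphi\rangle
=\langle\varphi,\Pi\sigma\varphi\rangle=|v_0|^2-|u_N|^2,
$$
which is bounded. By (\ref{eqn:parseval}) and Lemma \ref{lem:quad}, we get
$p-q=-\sum w_\zeta F(\zeta)$. At a node, $ST-\Delta=-M$ and
$\varphi=M^{-1}e$. Together with $p+q=1-\tau$, this proves
(\ref{eqn:general}). The other claims follow from Lemma \ref{lem:node}, since
$E(\zeta)R=(a,b)$.
\end{proof}

We can now decide which walks obey a recurrence like Watrous's.

\begin{theorem}
There is a linear fractional map that sends $p_1^{(n)}$ to $p_1^{(n+1)}$ for
all $n\ge2$ if and only if $s_\zeta$ takes at most one value in $(0,1)$.
\end{theorem}

\begin{proof}
By (\ref{eqn:j1}), the distance from $p_1^{(N+1)}$ to its limit is
$$
\epsilon_N=\sum_{i=1}^I\frac{\gamma_i\rho_i^N}{1+\rho_i^N},
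\qquad \gamma_i>0,\quad1>\rho_1>\cdots>\rho_I>0,
$$
where $I$ is the number of values of $s_\zeta$ in $(0,1)$. If $I=0$, the
sequence is constant. If $I=1$, it is a linear fractional function of
$\rho_1^N$, and the recurrence follows.

Conversely, let $I\ge1$, and let a linear fractional map send $\epsilon_N$ to
$\epsilon_{N+1}$ for all $N$. It fixes 0 with derivative $\rho_1$, so
$1/\epsilon_{N+1}-1/(\rho_1\epsilon_N)$ is constant. Hence
$\epsilon_N=\rho_1^N/(\alpha+\beta\rho_1^N)$ for real $\alpha\ne0$ and
$\beta$. For large $N$, expand both expressions for $\epsilon_N$ in geometric
series. If some $\rho_i$ were not an integer power of $\rho_1$, the largest
such $\rho_i$ would contribute a term $\gamma_i\rho_i^N$ that nothing else
matches. So $\rho_i=\rho_1^{m_i}$ with integers $1=m_1<\cdots<m_I$, and
$$
\sum_i\frac{\gamma_it^{m_i}}{1+t^{m_i}}=\frac t{\alpha+\beta t}
$$
holds for infinitely many $t$, hence identically. The left side has a pole at
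$\exp(\pi\sqrt{-1}/m_I)$, which must therefore be real. Thus $m_I=1$ and
$I=1$.
\end{proof}

\section{Periodic Coins.}
\label{sec:periodic}

A block of $m$ consecutive sites, with any coins, can be regarded as one
site. Its states $R$ and $L$ are $|1,R\rangle$ and $|m,L\rangle$, and its
coin is one step of the walk on the block closed up into a cycle. So Theorem
\ref{thm:main} applies to all coins of period $m$, provided that $m$ divides
the number of interior sites.

If there is a remainder $r>0$, we cut the lattice into blocks of lengths
$r,m-r,r,\ldots,m-r,r$. This gives a walk on an odd number $N$ of sites, with
one coin at the odd sites and another at the even sites. We write
$S_j,G_j,\Delta_j,a_j,\ldots$ for the data of site $j$, with these subscripts
read modulo 2. In this section the nodes and weights are those of
$$
\Delta=\Delta_1\Delta_2 .
$$

Assume that $d_1d_2$ has no zero on the circle. This holds for blocks of
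two-state coins with nonzero diagonal entries. Indeed, if a block had $d=0$,
a wave entering from the right would have $u=v=0$ at the left end, and the
induction in Lemma \ref{lem:kernel} would make it vanish throughout.
Equations (\ref{eqn:M})--(\ref{eqn:parseval}) hold as before, with $S_j$
acting at site $j$. By the proof of Lemma \ref{lem:kernel}, $M$ is invertible
on the circle, so $\varphi$ is regular.

On the circle, define
\begin{align*}
F_j&=(c_j\bar x_j+d_j\bar y_j)v_j-\Delta\bar y_jv_{j-1}
+\Delta_j\bigl(c_{j+1}\bar x_jv_j-b_{j+1}\bar y_ju_{j-1}\bigr),\\
\eta&=\sum_{j\ \mathrm{even}}\Bigl(
\bigl\langle\Psi_j,G_j(\Psi_j+(T\varphi)_j)\bigr\rangle
-\tfrac12\|\Psi_j\|^2\Bigr),\\
F&=\sum_{j=1}^NF_j-(b_1c_2-b_2c_1)\,\eta .
\end{align*}
Only the sites where $\Psi_j\ne0$ contribute to $F$.

\begin{theorem}\label{thm:odd}
Under these assumptions, $p=-\sum w_\zeta F(\zeta)$ for every initial state.
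For $\Psi=|1,R\rangle$ and $N=2k+1$, this gives $p=\sum w_\zeta X_k(\zeta)$,
where
$$
X_0=|b_1|^2,\qquad
X_{k+1}=\frac{X_k+|b_1+\Delta_1b_2|^2-|b_1c_2|^2}{X_k+1-2\re(b_1c_2)} .
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:site}, the rows $e_j^*S_j$ and
$\Delta_je_j^*=(e_j^*S_j)\adj S_j$ extend to regular functions. So does $F$,
and $F(0)=0$. Write $\Lambda(X)=2\re(X/(1-\Delta))$. By Lemma \ref{lem:quad},
the first claim follows if $\Lambda(F)=|v_0|^2$.

We use the rules $\Lambda(X)=-\Lambda(\Delta\bar X)$, and $\Lambda(X)=X$ for
real $X$. From (\ref{eqn:uv}) and (\ref{eqn:adj}),
\begin{align*}
c_j\bar x_j+d_j\bar y_j&=c_j\bar u_j+d_j\bar v_{j-1}-\bar v_j,\\
\Delta_j\bar x_j&=\Delta_j\bar u_j-d_j\bar u_{j-1}+b_j\bar v_j,\\
\Delta_j\bar y_j&=\Delta_j\bar v_{j-1}+c_j\bar u_{j-1}-a_j\bar v_j .
\end{align*}
Substitute these into the first two terms of $F_j$. The products
$d_j\bar v_{j-1}v_j$ and $\Delta_{j+1}a_j\bar v_jv_{j-1}$ cancel under
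$\Lambda$, which leaves
$$
|v_{j-1}|^2-|v_j|^2+
\Lambda\bigl(c_j\bar u_jv_j-\Delta_{j+1}c_j\bar u_{j-1}v_{j-1}\bigr).
$$
Under $\Lambda$ we may also replace $-\Delta_jb_{j+1}\bar y_ju_{j-1}$ by
$-c_{j+1}\bar u_{j-1}y_j$. So the rest of $F_j$ contributes
$$
\Lambda\Bigl(c_{j+1}\bigl(\Delta_j\bar u_jv_j-\bar u_{j-1}v_{j-1}
+b_j\|(T\varphi)_j\|^2\bigr)\Bigr).
$$
When we sum over $j$, the terms in $|v_j|^2$ and $\bar u_jv_j$ telescope.
Since $u_0=v_N=0$ and $\Lambda(b_2c_1)=-\Lambda(b_1c_2)$, we get
$$
\Lambda\Bigl(\sum F_j\Bigr)=|v_0|^2+\Lambda(b_1c_2)
\Bigl(\sum_{j\ \mathrm{odd}}\|(T\varphi)_j\|^2
-\sum_{j\ \mathrm{even}}\|(T\varphi)_j\|^2\Bigr).
$$
As $N$ is odd, the sum over odd $j$ equals
$\sum_{j\ \mathrm{even}}\|\varphi_j\|^2$. Because
$\varphi_j=e_j+S_j(T\varphi)_j$, Lemma \ref{lem:site} shows that the last
bracket is $\eta+\bar\eta$. Finally,
$\Lambda(b_1c_2\bar\eta)=-\Lambda(b_2c_1\eta)$, and so $\Lambda(F)=|v_0|^2$.

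Now let $\Psi=|1,R\rangle$, so that $e_1=(a_1,b_1)$ and $\eta=0$. Then
$$
F=\Delta_2c_1v_0+c_2d_1v_1=(c_2+\Delta_2c_1)v_0-b_1c_2 .
$$
At a node put $\nu=b_1+\Delta_1b_2$ and $\omega=b_1c_2$. By (\ref{eqn:adj}),
$\bar\nu=-(c_2+\Delta_2c_1)$ and $\bar\omega=b_2c_1$, so
$-F=\bar\nu v_0+\omega$. Call this number $X_k$. For $N=1$ we have $v_0=b_1$,
whence $X_0=|b_1|^2$. By two applications of (\ref{eqn:mobius}), adding two
sites replaces $v_0$ by
$$
\frac{(1-\omega)v_0+\nu}{\bar\nu v_0+1-\bar\omega}.
$$
In terms of $X_k$, this is the stated recurrence.
\end{proof}

For example, let two rotation coins alternate, with $b_i=-c_i=z\beta_i$,
$\Delta_i=z^2$ and $\beta_i=\tanh\gamma_i\ge0$. Suppose there are $N_1$ odd
and $N_2$ even interior sites. Then
\begin{equation}\label{eqn:two}
p_1^{(n)}=\frac{\beta_1+\beta_2}2\tanh(N_1\gamma_1+N_2\gamma_2)
+\frac{\beta_1-\beta_2}2\tanh(N_1\gamma_1-N_2\gamma_2).
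\end{equation}
For odd $N$, this follows from Theorem \ref{thm:odd}. The nodes are given by
$z^2=\pm1$, their weights are equal, and (\ref{eqn:mobius}) gives
$v_0=z\tanh(N_1\gamma_1\pm N_2\gamma_2)$ there. For even $N$, it follows from
(\ref{eqn:j1}) applied to a block of two sites. That block has determinant
$z^2(z^2+\beta_1\beta_2)/(1+\beta_1\beta_2z^2)$ and
$b=z(\beta_1+\beta_2z^2)/(1+\beta_1\beta_2z^2)$, which give the data in
Table 1.

\section{Walks Between Two Walls.}
\label{sec:walls}

Consider now a walk on $\mathbb Z^\ell$, $\ell\ge2$, with one coin state for
each of the $2\ell$ unit steps. It is absorbed when its first coordinate
reaches 0 or $n$. Let $R$ and $L$ be the two steps along the first axis, and
start the walk at $(j,0,\ldots,0)$ in state $R$.

A Fourier transform in the other coordinates turns the remaining $2\ell-2$
states into resting states, and multiplies the corresponding rows of the coin
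by $\exp(\pm i\kappa_2),\ldots,\exp(\pm i\kappa_\ell)$. By Parseval's
identity, $p$ and $q$ are the averages over $\kappa$ of the one-dimensional
probabilities. So for every coin, $p_j^{(n)}$ is the average of
(\ref{eqn:main}) over $\kappa$. For the Grover coin, whose entries are
$1/\ell$ off the diagonal and $1/\ell-1$ on it, the nodes can be eliminated
from this average.

\begin{theorem}
For the Grover walk on $\mathbb Z^\ell$ and $1\le j<n$,
$$
p_j^{(n)}+\frac12\tau_j^{(n)}=\frac1{\ell\,\pi^{\ell-1}}\int
\Phi_j^{(n)}\bigl(\sqrt{1-x^2}\bigr)\,
\frac{(1-x^2)^{(\ell-3)/2}}{\prod_{k=2}^\ell(1-x\cos t_k)}\,
dt_2\cdots dt_\ell .
$$
Here $x=(\sec t_2+\cdots+\sec t_\ell)/\ell$, and the integral is over the
part of $(0,\pi)^{\ell-1}$ where $|x|<1$. Moreover $\tau_1^{(n)}=0$, and for
$\ell=2$ formula (\ref{eqn:plane}) holds.
\end{theorem}

\begin{proof}
For $\chi\in\CC^2$, let $\ell\Sigma$ be the sum of the entries of $G(z)\chi$.
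A resting entry $g$ with phase $\varepsilon$ satisfies
$g=z\varepsilon(\Sigma-g)$. Solving for these entries and adding, we get
$$
(1+Y)\Sigma=\chi_R+\chi_L,\qquad
Y=\sum_{k=2}^\ell\frac{1-z^2}{1+2z\cos\kappa_k+z^2}.
$$
Since $S\chi=z(\Sigma-\chi_R,\Sigma-\chi_L)$, it follows that
\begin{equation}\label{eqn:grover}
b=c=\frac z{1+Y},\qquad a=d=-\frac{zY}{1+Y},\qquad
\Delta=z^2\,\frac{Y-1}{Y+1}.
\end{equation}

These are even in each $\kappa_k$, so we may average over
$(0,\pi)^{\ell-1}$. Then $\Delta(\pm1)=-1$, and $\Delta=z^2\ne1$ at the poles
of $Y$, so none of these points is a node. Put $z=e^{i\theta}$ and
$x=\cos\theta$. Then $Y=-iy$ with $y=\sin\theta\sum(x+\cos\kappa_k)^{-1}$,
and $\arg\Delta=\pi+2\theta+2\arctan y$. The nodes are therefore given by
$y=\cot\theta$, that is, by the zeroes in $(-1,1)$ of
$$
f(x)=\sin\theta\,(\cot\theta-y)=x-\sum_{k=2}^\ell\frac{1-x^2}{x+\cos\kappa_k}.
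$$
At a node, $s=|\sin\theta|$ and
$|\Delta'|=2+2\sin^2\theta\,dy/d\theta=2(1-x^2)f'(x)$. Each zero of $f$ gives
two nodes, so
\begin{equation}\label{eqn:average}
p_j^{(n)}+\frac12\tau_j^{(n)}=\frac1{\pi^{\ell-1}}\int\sum_{f(x)=0}
\frac{\Phi_j^{(n)}(\sqrt{1-x^2})}{(1-x^2)f'(x)}\,d\kappa .
\end{equation}

For each $|x|<1$, the substitution
$$
\cos t_k=\frac{x+\cos\kappa_k}{1+x\cos\kappa_k},\qquad
\frac{\partial\kappa_k}{\partial t_k}\bigg|_x=\frac{\sqrt{1-x^2}}{1-x\cos t_k}
$$
is a diffeomorphism of $(0,\pi)$, and it gives $f=\ell x-\sum\sec t_k$. So
the pairs $(x,\kappa)$ with $f=0$ correspond one-to-one to the points $t$ of
the stated region. When $x$ is regarded as a function of $t$, the Jacobian
matrix of $t\mapsto\kappa$ is a diagonal matrix plus one of rank one. Its
determinant is
$$
\Bigl(1-\sum_k\frac{\partial x}{\partial t_k}\,
\frac{\partial t_k}{\partial x}\bigg|_\kappa\Bigr)
\prod_k\frac{\partial\kappa_k}{\partial t_k}\bigg|_x
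=\frac{f'(x)}\ell\prod_k\frac{\sqrt{1-x^2}}{1-x\cos t_k}.
$$
Inserting this in (\ref{eqn:average}) proves the formula. By
(\ref{eqn:tauR}), $\tau_1^{(n)}=0$ for every $\kappa$.

For $\ell=2$ we have $x\cos t=1/2$, and the region is $|\cos t|>1/2$. Put
$\cosh\gamma=2|\cos t|$. Then $\sqrt{1-x^2}=\tanh\gamma$ and
$\Phi_1^{(n)}=\tanh\gamma\,\tanh N\gamma$, which gives the integral in
(\ref{eqn:plane}). Taking $\gamma$ as the variable,
$$
\frac23-p_1^{(n)}=\frac2\pi\int_0^{\operatorname{arcosh}2}
\frac{(1-\tanh N\gamma)\sinh\gamma}{\sqrt{4-\cosh^2\gamma}}\,d\gamma .
$$
The range $\gamma\ge1$ contributes $O(e^{-2N})$. On the rest, substitute
$u=N\gamma$ and apply dominated convergence, using
$\int_0^\infty u(1-\tanh u)\,du=\pi^2/24$.
\end{proof}

\section{Remarks.}

Averaged transmission through $N$ copies of a scatterer has also been studied
in continuous time. For periodic Jacobi matrices, Bruneau, Jak\v si\'c, Last
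and Pillet \cite{BJLP} express its limit as $N\to\infty$ by an integral over
the spectral bands. In our setting the average is over the whole circle, and
it reduces to a finite sum for each $N$.

The restriction to one moving state in each direction cannot simply be
dropped. Let the coin be the cyclic permutation
$R_1\to R_2\to L_1\to L_2\to R_1$, and start from $|1,R_1\rangle$. Then
$p_1^{(2)}=0$ and $p_1^{(3)}=1$, whereas a sum of the form (\ref{eqn:j1})
that vanishes at $n=2$ vanishes for all $n$. We have no general formula for
such walks.

The three-state Grover coin provides a check against earlier work. The
derivation of (\ref{eqn:grover}) applies with $Y=(1-z)/(2+2z)$, and gives
$\Delta=-z^2(1+3z)/(3+z)$. The nodes are $-1$ and $(1\pm2\sqrt2\,i)/3$, and
(\ref{eqn:j1}) yields the recurrence $p\mapsto(2+3p)/(3+4p)$ of
\cite{Wang,KK}. There is a single trap, $\xi=1$, with
$\delta_k=\frac52\delta_{k-1}-\frac1{16}\delta_{k-2}$.

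The table collects the data for our one-dimensional examples. Weights of
nodes with the same value of $s_\zeta$ have been added.

\begin{center}
TABLE 1. Data for Formula (\ref{eqn:main}).
\end{center}
$$
\renewcommand{\arraystretch}{1.9}
\begin{array}{lccc}
\hbox{Coin}&s_\zeta&\hbox{Weight}&\lim p_1^{(n)}\\ \hline
\hbox{Hadamard}&1/\sqrt2&1&1/\sqrt2\\
\hbox{Three-state Grover}&2\sqrt2/3,\ \ 0&3/4,\ \ 1/4&1/\sqrt2\\
\hbox{Block of two rotations}&
\dfrac{|\beta_1\pm\beta_2|}{1\pm\beta_1\beta_2}&
\dfrac{1\pm\beta_1\beta_2}2&\max(\beta_1,\beta_2)
\end{array}
$$

\end{document}
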